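\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{Hyp}{Hypothesis $GEH(\theta)$}
\newtheorem*{Sta}{Theorem (Stadlmann)}
\numberwithin{equation}{section}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\ssum}{\sideset{}{^*}\sum}

\begin{document}
\title{Gaps below six between products of two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
List the products of two distinct primes as $q_1<q_2<\cdots$. The best known bound for $\liminf(q_{n+1}-q_n)$ is $6$. We lower it to $5$, $3$ and $2$ if the generalized Elliott--Halberstam conjecture holds at level $4/7$, $2/3$ and $11/12$ respectively. Without any hypothesis we do not lower the number $6$. We do prove unconditionally that
\[
\liminf_{n\to\infty}(q_{n+r}-q_n)\le \exp\bigl((\pi\sqrt{20/21}+o(1))\sqrt r\bigr)
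\qquad(r\to\infty),
\]
where the previous constant was $\pi$, and that gaps of size at most $6$ occur with all prime factors larger than the twentieth root of the numbers.
\end{abstract}
\maketitle

\section{Introduction}

An $E_2$-number is a product of two distinct primes. Write $q_n$ for the $n$th such number, and put
\[
H_r=\liminf_{n\to\infty}(q_{n+r}-q_n).
\]
The prime tuples conjecture predicts that $6n+1$ and $4n+1$ are both prime infinitely often. Then $12n+2$ and $12n+3$ are $E_2$-numbers, so one expects $H_1=1$.

In 2005, Goldston, Graham, Pintz and Y{\i}ld{\i}r{\i}m \cite{G1} proved $H_1\le26$. They obtained $H_1\le6$ on assuming that primes and $E_2$-numbers have level of distribution $\theta>0.9509\ldots$. In \cite{G2} they made the bound $6$ unconditional. Three integers prime to $6$ span at least $6$, so no admissible triple of shifts can give less. We have found no smaller bound in the literature, even a conditional one.

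For a finitely supported sequence $\alpha$ and $(a,q)=1$, let
\[
\Delta(\alpha;q,a)=\sum_{m\equiv a\ (q)}\alpha(m)-\frac1{\phi(q)}\sum_{(m,q)=1}\alpha(m).
\]
We use the generalized Elliott--Halberstam conjecture as in \cite[Claim 2.6]{P}.

\begin{Hyp}
Fix $\epsilon,A>0$. Let $\alpha,\beta$ be supported on $[M,2M]$ and $[N,2N]$, where $M,N\ge x^\epsilon$ and $MN\asymp x$. Suppose that both are $\ll(\tau(n)\log x)^{O(1)}$, and that for every fixed $C$ and all $q,r,a$ with $(a,q)=1$,
\begin{equation}\label{SW}
\Delta(\beta1_{(\cdot,r)=1};q,a)\ll\tau(qr)^{O(1)}N(\log x)^{-C}.
\end{equation}
Then
\[
\sum_{q\le x^{\theta-\epsilon}}\max_{(a,q)=1}|\Delta(\alpha*\beta;q,a)|\ll x(\log x)^{-A}.
\]
\end{Hyp}

Motohashi \cite{Mo} proved $GEH(1/2)$; see also \cite[Theorem 2.8]{P}. The conjecture is that $GEH(1)$ holds.

\begin{theorem}\label{T1}
\leavevmode
\begin{enumerate}
\item[(i)] $GEH(4/7)$ implies $H_1\le5$.
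\item[(ii)] $GEH(2/3)$ implies $H_1\le3$.
\item[(iii)] $GEH(11/12)$ implies $H_1\le2$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) use the hypothesis only for primes and products of two primes. For $\theta=1$, the bound $2$ could also be reached by adapting Polymath's theorem on triples \cite{P} to linear forms. Part (iii) covers the whole range of $\theta$ in \cite{G1}, though it assumes equidistribution for more general convolutions.

We have not been able to prove (i) at level $1/2$, so the unconditional bound for $H_1$ remains $6$. The parity heuristic suggests that $2$ is the limit of the method, since no three integers are pairwise at distance $1$.

Our other two results are unconditional. Bounds for $H_r$ with $r$ large were given in \cite{G2} and by Sono \cite{So}. The best so far is Zhao's $H_r\le\exp((\pi+o(1))\sqrt r)$ \cite{Z}.

\begin{theorem}\label{T2}
As $r\to\infty$, we have $H_r\le\exp((c+o(1))\sqrt r)$ with $c=\pi\sqrt{20/21}=3.0658\ldots$.
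\end{theorem}

The proof combines Zhao's extremal function with the following result \cite[Theorem 1]{St}. Here $P(z)=\prod_{p<z}p$.

\begin{Sta}
For each $\epsilon>0$ there is $\delta>0$ such that, for every $A>0$ and uniformly in the integer $a$,
\[
\sum_{\substack{q\le x^{21/40-\epsilon}\\ q\mid P(x^\delta),\ (q,a)=1}}
|\Delta(1_{\{p\le x\}};q,a)|\ll_{A,\epsilon}x(\log x)^{-A}.
\]
\end{Sta}

\begin{theorem}\label{T3}
For infinitely many $n$, two of $n,n+2,n+6$ are $E_2$-numbers all of whose prime factors exceed $n^{1/20}$.
\end{theorem}

The corresponding exponent in \cite{G2} is $1/144$.

The idea behind Theorem \ref{T1} is to count two kinds of $E_2$-numbers with one sieve weight. We ask for $12n\pm1$ to be $E_2$-numbers, and for $6n\pm1$ and $4n\pm1$ to be prime. The primes supply the $E_2$-numbers $12n\pm2$ and $12n\pm3$.

Multiplying linear forms by constants to bring their values together goes back to Heath-Brown \cite{HB} and is used in \cite{G3}. The weights are those of Maynard \cite{Ma} and Tao, in the form given in \cite{P}; Sono \cite{So} applied such weights to $E_2$-numbers. Both of our enlargements of the support of the weights come from \cite{P}.

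Let $L_j(n)=a_jn+b_j$, $1\le j\le k$, be pairwise non-proportional integral forms with $a_j>0$, whose product has no fixed prime divisor. Put $W=\prod_{p\le\log\log\log x}p$, and choose $\nu$ with every $L_j(\nu)$ prime to $W$. A star on a sum restricts it to $x<n\le2x$, $n\equiv\nu\pmod W$. For such $n$ and large $x$, the $L_j(n)$ are pairwise coprime. Set
\[
B=\frac{\phi(W)}W\log x,\qquad X=\frac{x}{WB^k}.
\]

Let $\cT_k$ be the real span of the products $g_1(t_1)\cdots g_k(t_k)$ with $g_j\in C_c^\infty(0,\infty)$. For $F\in\cT_k$ define
\[
\lambda_F(\mathbf d)=\prod_j\mu(d_j)\int_{t_j\ge\log d_j/\log x\ (\text{all }j)}F(\mathbf t)\,d\mathbf t,
\qquad
\Lambda_F(n)=\sum_{d_j\mid L_j(n)}\lambda_F(\mathbf d).
\]
Write $s_i=\sum_{j\ne i}t_j$. Let $S(F)$, $S_i(F)$ and $T(F)$ be the maxima of $\sum_jt_j$, $s_i$ and $\max_jt_j$ on the support of $F$. Given $\sigma>0$, put
\[
I=\int F^2,\qquad F_{i,y}=\int_0^yF\,dt_i,\qquad \Phi_i(y)=\int_{s_i\le\sigma}F_{i,y}^2,
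\]
\[
J_i=\Phi_i(1/2),\qquad K_i(y_0,y_1)=\int_{y_0}^{y_1}\frac{\Phi_i(y)\,dy}{y(1-y)},\qquad K_i=K_i(0,1/2).
\]
The following two estimates are the basis of all our results.

\begin{theorem}\label{T4}
Let $F\in\cT_k$ with $T(F)<1/2$. Suppose either that $S(F)<1/2$, or that $GEH(\theta)$ holds and $2S_1(F)<\theta$. Then
\[
\ssum_n\Lambda_F(n)^2=(I+o(1))X.
\]
\end{theorem}

\begin{theorem}\label{T5}
Assume $GEH(\theta)$. Let $F\in\cT_k$ with $T(F)<1/2$ and $S_i(F)+\sigma<\theta$. Let $0<y_0<y_1<1/2$. Then
\begin{align}
\ssum_{L_i(n)\ \mathrm{prime}}\Lambda_F(n)^2&\ge(J_i-o(1))X,\label{prime}\\
\ssum_{\substack{L_i(n)=p_1p_2\\x^{y_0}<p_1\le x^{y_1}}}\Lambda_F(n)^2&\ge(K_i(y_0,y_1)-o(1))X.\label{semi}
\end{align}
Moreover, for each $\epsilon>0$ there is $\delta>0$, independent of $k$, such that \eqref{semi} holds unconditionally when all $a_j=1$, $S_i(F)+\sigma<21/40-\epsilon$, and $T(F),y_1<\delta$.
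\end{theorem}

{\it Notation:} The letter $p$ denotes a prime, $\tau$ is the divisor function, and $\omega$ counts distinct prime factors. Always $\theta\le1$. The forms and test functions are fixed as $x\to\infty$, and implied constants may depend on them.

\section{Preliminary Lemmas}

The first lemma is \cite[Lemma 4.1]{P}, extended by bilinearity.

\begin{lemma}\label{L1}
For $F,G\in\cT_k$,
\[
\sum_{\mathbf d,\mathbf e}\frac{\lambda_F(\mathbf d)\lambda_G(\mathbf e)}{\prod_j[d_j,e_j]}
=\Bigl(\int FG+o(1)\Bigr)B^{-k},
\]
where $W$ and the $[d_j,e_j]$ are restricted to be pairwise coprime. The same holds with $\phi([d_j,e_j])$ in the denominator.
\end{lemma}

Let $\cI$ be an interval with endpoints $\asymp x$. We consider three kinds of sequences $c$ supported on $\cI$.
\begin{enumerate}
\item[(a)] The indicator function of the primes.
\item[(b)] $c(p_1p_2)=g(y)$ if $p_1=x^y$ with $y_0<y\le y_1$, and $c=0$ elsewhere. Here $g$ is continuous and $0<y_0<y_1<1/2$, so $p_2>x^{1/2}$ for large $x$.
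\item[(c)] $c(m)=\sum_{D\mid m}\gamma(D)$, where $\gamma\ll\tau^2$ is supported on $(x^\eta,x^{1-\eta}]$ for a fixed $\eta>0$.
\end{enumerate}

\begin{lemma}\label{L2}
Assume $GEH(\theta)$. In each of these cases, for fixed $A,C,\epsilon>0$,
\[
\sum_{q\le x^{\theta-\epsilon}}\tau(q)^C\max_{(a,q)=1}|\Delta(c;q,a)|\ll x(\log x)^{-A}.
\]
\end{lemma}

\begin{proof}
We have $c\ll\tau^3$. By Shiu's theorem \cite{Sh}, the sum of $\tau^3$ over a reduced class modulo $q\le x^{1-\epsilon}$, in an interval of length $Y\ge x^{1-\epsilon/2}$ at height $\asymp x$, is $\ll Y(\log x)^7/\phi(q)$. Hence $\Delta(c;q,a)\ll x(\log x)^7/\phi(q)$, and by Cauchy's inequality it suffices to treat $C=0$.

Case (a) follows by partial summation from the fact that $GEH(\theta)$ gives the primes level of distribution $\theta$ \cite[Proposition 2.7]{P}.

In cases (b) and (c), $c$ is a convolution restricted to $\cI$. Split both variables into intervals $(U,(1+\xi)U]$, where $\xi=(\log x)^{-A-8}$. There are $(\log x)^{O(1)}$ pairs of intervals. If all products from a pair lie in $\cI$, apply $GEH(\theta)$ with $\beta$ the indicator of the primes, or of the integers, in the second interval. Condition \eqref{SW} follows from the Siegel--Walfisz theorem for primes and from M\"obius inversion for integers.

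The remaining pairs contribute a sequence $\ll\tau^3$ supported within $O(\xi x)$ of the endpoints of $\cI$. By Shiu's bound, its contribution is $\ll\xi x(\log x)^8$.
\end{proof}

\begin{lemma}\label{L3}
For each $\epsilon>0$ there is $\delta>0$ with the following property. For $p<x^\delta$, let $\cA_p$ be a nonempty set of at most $k$ reduced classes modulo $p$. Define $\cA_q$ for $q\mid P(x^\delta)$ by the Chinese Remainder Theorem. If $c$ is of kind {\rm(b)} with $y_1<\delta$, then for fixed $A,C$,
\[
\sum_{\substack{q\le x^{21/40-\epsilon}\\q\mid P(x^\delta)}}\tau(q)^C\sum_{a\in\cA_q}|\Delta(c;q,a)|\ll x(\log x)^{-A}.
\]
\end{lemma}

\begin{proof}
First fix an integer $a$ prime to $P(x^\delta)$. Then
\[
|\Delta(c;q,a)|\ll\sum_{\substack{x^{y_0}<p_1\le x^{y_1}\\p_1\nmid q}}|\Delta(1_{\{p\in\cI/p_1\}};q,a\overline{p_1})|,
\]
where $\overline{p_1}$ is an inverse modulo $P(x^\delta)/p_1$. The endpoints of $\cI/p_1$ are $\gg x^{1-\delta}$. If $\delta$ is small in terms of $\epsilon$, Stadlmann's theorem with $\epsilon/2$ applies at both endpoints. Since $\sum1/p_1\ll1$, we get $\sum_q|\Delta(c;q,a)|\ll x(\log x)^{-A}$ for every $A$, uniformly in $a$.

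Averaging over $a\in\cA_{P(x^\delta)}$ gives the assertion with $k^{-\omega(q)}$ in place of $\tau(q)^C$. Cauchy's inequality and the trivial bound $\Delta(c;q,a)\ll x/\phi(q)$ complete the proof.
\end{proof}

\begin{lemma}\label{L4}
Fix $i$, and let $c$ be of kind {\rm(a)} or {\rm(b)} on $\cI=(L_i(x),L_i(2x)]$. Put $\kappa=1$ or $\kappa=\int_{y_0}^{y_1}g(y)\,dy/(y(1-y))$ respectively. For $G,H\in\cT_{k-1}$, form $\Lambda_G,\Lambda_H$ from the $L_j$ with $j\ne i$. If $GEH(\theta)$ holds and $S(G)+S(H)<\theta$, then
\[
\ssum_n c(L_i(n))\Lambda_G(n)\Lambda_H(n)=\Bigl(\kappa\int GH+o(1)\Bigr)X.
\]
With $\epsilon,\delta$ as in Lemma \ref{L3}, this holds unconditionally in case {\rm(b)} if all $a_j=1$, $S(G)+S(H)<21/40-\epsilon$, and $T(G),T(H),y_1<\delta$.
\end{lemma}

\begin{proof}
Expand the divisor sums. Only terms in which $W$ and the $[d_j,e_j]$ are pairwise coprime occur. Put $q=\prod_{j\ne i}[d_j,e_j]$. Then $q\le x^{S(G)+S(H)}$, and each $q$ arises from at most $(3k)^{\omega(q)}$ terms, all with bounded coefficients.

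The conditions on $n$ put $L_i(n)$ in one reduced class $a$ modulo $a_iWq$. As every prime factor of $a_i$ divides $W$, the sum over $n$ is
\[
\frac{\sum_mc(m)+O(x^{1-y_0}\log x)}{a_i\phi(W)\phi(q)}+\Delta(c;a_iWq,a).
\]
The $O$-term accounts for those $m$ not prime to $q$, and is absent in case (a). Its total contribution is negligible, and so is that of the discrepancies by Lemma \ref{L2}. In the unconditional case use Lemma \ref{L3} instead. The modulus then divides $P(x^\delta)$, and for $p\mid q$ the class modulo $p$ is one of the $b_i-b_j$.

The prime number theorem gives $\sum_mc(m)=(\kappa+o(1))a_ix/\log x$. Now apply Lemma \ref{L1} in dimension $k-1$.
\end{proof}

We shall also separate one variable from the others. Write
\begin{equation}\label{sep}
F=\sum_hg_h(t_i)G_h,\qquad g_h\in\cT_1,\quad G_h\in\cT_{k-1},
\end{equation}
with as few terms as possible. Both families are then linearly independent, so each $g_h$ and each $G_h$ is a linear combination of slices of $F$. In particular $S(G_h)\le S_i(F)$ and $T(g_h),T(G_h)\le T(F)$.

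\section{Proof of Theorem \ref{T4}}

Suppose that $S(F)<1/2$, and expand the square. A term satisfying the coprimality conditions of Lemma \ref{L1} is counted
\begin{equation}\label{count}
\frac{x}{W\prod_j[d_j,e_j]}+O(1)
\end{equation}
times, and no other term occurs. There are at most $x^{2S(F)+o(1)}$ terms, so Lemma \ref{L1} gives the result.

Now assume $GEH(\theta)$ and $2S_1(F)<\theta$. By \eqref{sep}, $\Lambda_F(n)^2$ is a finite sum of expressions
\[
\Lambda_G(n)\Lambda_H(n)\sum_{D\mid L_1(n)}\gamma(D),\qquad
\gamma(D)=\sum_{[d,e]=D}\lambda_g(d)\lambda_{\tilde g}(e).
\]
Here $S(G),S(H)\le S_1(F)$, and $\gamma\ll\tau^2$ is supported on $D\le x^{2T(F)}$. Choose $\eta>0$ smaller than both $1-2T(F)$ and $1-2S_1(F)$. For $D\le x^\eta$ use \eqref{count}. The total error is at most $x^{\eta+2S_1(F)+o(1)}$.

The terms with $D>x^\eta$ form a sequence $c$ of kind (c). Expand $\Lambda_G\Lambda_H$ as in Lemma \ref{L4}, and put $Q=a_1Wq$. The sum of $c$ over the resulting reduced class $a$ is
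\[
\Delta(c;Q,a)+\sum_{\substack{D>x^\eta\\(D,Wq)=1}}\gamma(D)\Bigl(\frac{x}{WqD}+O\Bigl(\frac{\tau(Q)}{\phi(Q)}\Bigr)\Bigr).
\]
Lemma \ref{L2} disposes of the discrepancies, and the $O$-terms total at most $x^{2T(F)+o(1)}$. The main terms are those of \eqref{count}, so Lemma \ref{L1} again finishes the proof.

\section{Proof of Theorem \ref{T5}}

Let $L_i(n)=p_1p_2$ with $p_1=x^y$ and $y_0<y\le y_1$. Since $p_2>x^{T(F)}$, only $d_i=1$ and $d_i=p_1$ contribute to $\Lambda_F(n)$. By \eqref{sep},
\[
\Lambda_F(n)=\Lambda_{F_{i,y}}(n)=\sum_h\Bigl(\int_0^yg_h\Bigr)\Lambda_{G_h}(n).
\]
Take $H\in\cT_{k-1}$ with $S(H)\le\sigma$, and use the inequality $\Lambda_F^2\ge2\Lambda_F\Lambda_H-\Lambda_H^2$. Note that
\[
2\int F_{i,y}H-\int H^2=\Phi_i(y)-\|F_{i,y}1_{s_i\le\sigma}-H\|_2^2.
\]
By Lemma \ref{L4}, the $n$ for which $y$ lies in a fixed subinterval $(u,v]$ contribute at least
\[
X\int_u^v\bigl(\Phi_i(y)-\|F_{i,y}1_{s_i\le\sigma}-H\|_2^2\bigr)\frac{dy}{y(1-y)}-o(X).
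\]

The map $y\mapsto F_{i,y}$ is uniformly continuous into $L^2$. Split $(y_0,y_1]$ into finitely many short intervals, and on each choose $H$ close to $F_{i,u}1_{s_i\le\sigma}$. This makes the norm uniformly as small as we please, and proves \eqref{semi}. In the unconditional case we can also arrange that $T(H)<\delta$, and use the last assertion of Lemma \ref{L4}.

If $L_i(n)$ is prime, then $\Lambda_F(n)=\Lambda_{F_{i,1/2}}(n)$. The same argument with a single $H$ proves \eqref{prime}.

\section{Proofs of Theorems \ref{T1} through \ref{T3}}

{\it The criterion.} Declare each form to be of type $E$ or type $P$. Call it successful at $n$ if its value is an $E_2$-number or a prime respectively.

Assume $GEH(\theta)$. Let $F\in L^2$ be supported on a polytope in $[0,1/2]^k$ on which every $s_i\le\rho$, and put $\sigma=\theta-\rho$. Suppose either that $\sum t_j\le1/2$ on the polytope, or that $2\rho\le\theta$. We claim that if
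\begin{equation}\label{crit}
\sum_{\text{type }E}K_i+\sum_{\text{type }P}J_i>rI,
\end{equation}
then at least $r+1$ forms are successful for infinitely many $n$.

Cauchy's inequality gives $\Phi_i(y)\le yI$, so $J_i$ and $K_i$ are continuous quadratic forms on $L^2$. We may therefore replace $F$ by a member of $\cT_k$ supported in the interior of the polytope. We may also replace $K_i$ by $K_i(y_0,y_1)$ with $0<y_0<y_1<1/2$. Theorems \ref{T4} and \ref{T5} then show that, for large $x$, the mean number of successes under the weight $\Lambda_F^2$ exceeds $r$. This proves the claim. The same reasoning applies when $p_1$ is confined to a prescribed range, and in the unconditional setting of Theorem \ref{T5}.

\medskip
{\it A bound for $K_i$.} For Theorems \ref{T1} and \ref{T3} we take $F(\mathbf t)=F_0(\mathbf t/\rho)$, and divide $I,J_i,K_i$ by $\rho^k,\rho^{k+1},\rho^{k+1}$. With $r=1$, condition \eqref{crit} becomes
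\begin{equation}\label{crit2}
\rho\Bigl(\sum_{\text{type }E}K_i+\sum_{\text{type }P}J_i\Bigr)>I.
\end{equation}

Fix all variables but $u_i$. Suppose that $F_0=b+c(\ell/2-u_i)\ge0$ for $0\le u_i\le\ell\le1$, and that $F_0=0$ for $u_i>\ell$. Put $G(z)=\int_0^zF_0\,du_i$, so that $G(z)=bz+cz(\ell-z)/2$ for $z\le\ell$. This line contributes
\[
\int_0^{1/(2\rho)}\frac{G(z)^2\,dz}{z(1-\rho z)}=\int_0^\ell\log\frac{1-\rho z}{\rho z}\,d(G(z)^2)
\]
to $K_i$. Since $\log(1-\rho z)\ge z\log(1-\rho)$ for $0\le z\le1$, the contribution is at least
\begin{equation}\label{line}
A_0\log(1/\rho)+A_1+A_2\log(1-\rho),
\end{equation}
where
\begin{gather*}
A_0=b^2\ell^2,\qquad
A_1=b^2\ell^2\Bigl(\frac12+\log\frac1\ell\Bigr)+\frac{bc\ell^3}6+\frac{c^2\ell^4}{48},\\
A_2=\frac{2b^2\ell^3}3-\frac{bc\ell^4}{12}-\frac{c^2\ell^5}{120}.
\end{gather*}

\medskip
{\it Proof of Theorem \ref{T1}{\rm(i)}.} Let $L_1,L_2$ be $12n\pm1$, of type $E$. Let $L_3,\dots,L_6$ be $6n\pm1$ and $4n\pm1$, of type $P$. All values at $n=0$ are $\pm1$, so there is no fixed prime divisor.

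For large $n$, two successes give two $E_2$-numbers among $12n\pm1$, $12n\pm2$, $12n\pm3$. They differ by at most $5$ unless they are $12n\pm3$. In that case $4n\pm1$ are both prime, and $8n\pm2$ are $E_2$-numbers differing by $4$. It therefore suffices to verify \eqref{crit2}.

Take $\theta=4/7$ and $\rho=3/10$. On the simplex $u_j>0$, $\sum u_j\le1$, let
\[
F_0=\Bigl(1+6\Bigl(1-\sum_ju_j\Bigr)\Bigr)(u_3u_4u_5u_6)^{-1/4}.
\]
A line in direction $i$ has length $\ell=1-\sum_{j\ne i}u_j$. The restriction $s_i\le\theta-\rho$ says that $\ell\ge\ell_0=2/21$. We use Dirichlet's formula
\[
\int h\Bigl(1-\sum u_j\Bigr)\prod u_j^{\alpha_j-1}d\mathbf u
=\frac{\prod\Gamma(\alpha_j)}{\Gamma(\sum\alpha_j)}\int_0^1h(\ell)(1-\ell)^{\sum\alpha_j-1}d\ell,
\]
and remove the common factor $\Gamma(1/2)^4=\pi^2$ from all integrals. First,
\[
I=\frac16\int_0^1(1+6\ell)^2(1-\ell)^3\,d\ell=\frac{29}{120}<0.2417.
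\]

For $i\ge3$,
\[
J_i=\frac8{15\pi}\int_{\ell_0}^1\ell^{3/2}\Bigl(\frac43+\frac{32}7\ell\Bigr)^2(1-\ell)^{5/2}\,d\ell.
\]
With lower limit $0$ this would be $\frac8{15}(\frac1{48}+\frac5{84}+\frac5{98})=\frac{103}{1470}$. The range $\ell<\ell_0$ contributes at most
\[
\frac8{15\pi}\Bigl(\frac43+\frac{32}7\ell_0\Bigr)^2\cdot\frac25\ell_0^{5/2}<0.0006.
\]
Thus $J_i>0.0694$.

For $i=1,2$ we integrate \eqref{line}, with $b=1+3\ell$ and $c=6$, against $\frac12(1-\ell)^2d\ell$. On $[0,1]$ the integral of $\ell^m$ against this measure is $m!/(m+3)!$. Inserting $\log(1/\ell)$ multiplies it by $\frac1{m+1}+\frac1{m+2}+\frac1{m+3}$. So the integral of \eqref{line} over $[0,1]$ is
\[
\frac{23}{210}\log\frac{10}3+\frac{12937}{88200}+\frac5{144}\log\frac7{10}>0.2661.
\]
For $\ell<\ell_0$ we have $b\le9/7$ and $b\ell+3\ell^2/4<0.13$. As $\rho\ell_0=1/35$, this range contributes at most
\[
\frac{\ell_0^3}6\Bigl(\frac{81}{49}\Bigl(\log35+\frac56\Bigr)+0.13\Bigr)<0.0011.
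\]
Thus $K_i>0.2650$. The left side of \eqref{crit2} exceeds
\[
0.3\,(2\cdot0.2650+4\cdot0.0694)>0.2422>I.
\]

\medskip
{\it Proof of Theorem \ref{T1}{\rm(ii)} and {\rm(iii)}.} Take $k=3$ and $\rho=\theta/2$. Let
\[
F_0=\tfrac32-u_1-u_2-u_3
\]
on the region where all $u_j\ge0$ and every sum of two coordinates is at most $1$. The restriction $s_i\le\sigma$ is now automatic. By symmetry, $J_i=J$ and $K_i=K$ do not depend on $i$.

A line in direction $1$ has length $\ell=1-\max(u_2,u_3)$. The smaller coordinate $v=\min(u_2,u_3)$ ranges over $[0,\min(\ell,1-\ell)]$, and we have $b=(1+\ell)/2-v$, $c=1$. The moments $\mu_j=2\int b^j\,dv$ are
\[
\begin{array}{c|ccc}
&\mu_0&\mu_1&\mu_2\\\hline
\ell\le1/2&2\ell&\ell&\ell/2+\ell^3/6\\
\ell\ge1/2&2(1-\ell)&2\ell(1-\ell)&2\ell^2(1-\ell)+(1-\ell)^3/6.
\end{array}
\]
Integration over $0\le\ell\le1$ gives
\begin{gather*}
I=\int\Bigl(\ell\mu_2+\frac{\ell^3\mu_0}{12}\Bigr)=\frac9{80}=0.1125,\qquad
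J=\int\ell^2\mu_2=\frac{79}{1152},\\
\int\ell^2\mu_2\log\frac1\ell=\frac{17}{640}-\frac{\log2}{1152},\qquad
\int\ell^3\mu_1=\frac{21}{320},\qquad\int\ell^4\mu_0=\frac{31}{480},\\
\int\ell^3\mu_2=\frac{87}{1792},\qquad\int\ell^4\mu_1=\frac{127}{2688},\qquad\int\ell^5\mu_0=\frac3{64}.
\end{gather*}
Hence \eqref{line} yields
\begin{equation}\label{K3}
K\ge\frac{79}{1152}\log\frac1\rho+\frac{337}{4608}-\frac{\log2}{1152}+\frac{323}{11520}\log(1-\rho).
\end{equation}

For (ii), use $12n\pm1$ of type $E$ and $6n+1$ of type $P$. Here $\rho=1/3$, so $\sum t_j\le1/2$ on the support. By \eqref{K3}, $K>0.1364$, and $\rho(2K+J)>0.1137>I$. Therefore two of $12n-1$, $12n+1$, $12n+2$ are $E_2$-numbers infinitely often.

For (iii), use $12n+1$ of type $E$, and $6n+1$, $4n+1$ of type $P$. Here $\rho=11/24$. By \eqref{K3}, $K>0.1088$, and $\rho(K+2J)>0.1127>I$. Therefore two of $12n+1$, $12n+2$, $12n+3$ are $E_2$-numbers infinitely often.

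\medskip
{\it Proof of Theorem \ref{T3}.} Use the same $F_0$ with $\theta=1/2$, $\rho=1/4$, and the forms $n,n+2,n+6$, all of type $E$. By \eqref{K3}, $K>0.1595$.

In the rescaled variables, $\Phi_i(z)\le z^2\int_0^1(3/2-s)^2s\,ds=3z^2/8$. Discarding the terms with $p_1\le x^{1/19}$ therefore reduces $K$ by at most
\[
\frac38\int_0^{4/19}\frac{z\,dz}{1-z/4}\le\frac1{114}<0.0088.
\]
Since $\frac34\cdot0.1507>0.1125$, condition \eqref{crit2} still holds. Finally, $x^{1/19}>n^{1/20}$ for large $x$.

\medskip
{\it Proof of Theorem \ref{T2}.} We return to unscaled variables. Fix a small $\epsilon>0$, take $\delta$ from Theorem \ref{T5}, and put $\rho=\sigma=(21/40-\epsilon)/2$. Fix $0<y_1<\min(\delta,\epsilon^3)$. For a large parameter $L$, put $y_0=y_1e^{-L}$. Following Zhao \cite{Z}, let
\[
G(y)=\sin\Bigl(\frac{\pi\log(y/y_0)}{2L}\Bigr)\qquad(y_0\le y\le y_1).
\]
Let $g=G'$ on this interval and $g=0$ elsewhere. Then
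\[
\int_{y_0}^{y_1}G^2\frac{dy}y=\frac L2,\qquad\int yg^2\,dy=\frac{\pi^2}{8L},\qquad
\gamma:=\int g^2\,dy\le\frac{\pi^2}{4L^2y_0}.
\]
The probability density $g^2/\gamma$ has mean $m=\pi^2/(8L\gamma)$, and $Ly_0/2\le m\le y_1$. Put $k=\lfloor(\rho-2\epsilon)/m\rfloor$, so that $km\ge\rho-3\epsilon$ and $k\le e^L/y_1$. Take
\[
F=g(t_1)\cdots g(t_k)\,1_{t_1+\dots+t_k\le\rho}.
\]
Clearly $I\le\gamma^k$.

A sum of $k-1$ independent variables with density $g^2/\gamma$ has mean at most $\rho-2\epsilon$ and variance at most $kmy_1\le\epsilon^3$. By Chebyshev's inequality, it is at most $\rho-\epsilon$ with probability at least $1-\epsilon$. On that event the cutoff in $F$ does not restrict the remaining variable. Hence $\Phi_i(y)\ge(1-\epsilon)\gamma^{k-1}G(y)^2$ on $[y_0,y_1]$, and
\[
\frac1I\sum_iK_i(y_0,y_1)\ge(1-\epsilon)\frac{kL}{2\gamma}
\ge(1-\epsilon)(\rho-3\epsilon)\frac{4L^2}{\pi^2}.
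\]
The right side exceeds $r$ for some $L=(\pi\sqrt{20/21}+O(\epsilon))\sqrt r$.

Let $h_1,\dots,h_k$ be the first $k$ primes larger than $k$, and take the forms $n+h_j$, all of type $E$. Their product has no fixed prime divisor, and $h_k\ll k\log k$. The unconditional form of the criterion gives $H_r\ll k\log k\ll_\epsilon Le^L$. As $\epsilon$ is arbitrary, Theorem \ref{T2} follows.

\end{document}
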